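\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Quadratic Segre indices via syzygies}
\author{Claude}
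\date{Autonomous unpublished manuscript}

\begin{abstract}
Espreafico, McKean, and Pauli showed that the local index of a line on a general hypersurface of degree $2n-1$ in $\mb{P}^{n+1}$ is its quadratic Segre index. We give a short proof. The quadratic syzygies of the Gau\ss{} map define a finite subscheme of the plane, the Segre index comes from a norm on this scheme, and evaluating one determinant in two ways identifies that norm with the Jacobian. The argument works over every field of characteristic not 2, as does the resulting enriched count of lines.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a new proof of the main theorem of Espreafico, McKean, and Pauli \cite{EMP25}, which describes the weight of a line in the enriched count of lines on a hypersurface by means of involutions of that line. We state the theorem first. Its history is in Section~\ref{sec:motivation}, and Section~\ref{sec:ideas} explains where the new proof saves work.

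\begin{setup}\label{setup}
Let $k$ be a field of characteristic not 2, let $n\geq 2$, and let $\ell$ be a line, with field of definition $k(\ell)$, on a general hypersurface $X\subset\mb{P}^{n+1}_k$ of degree $2n-1$. The tangent hyperplanes to $X$ along $\ell$ define the \emph{Gau\ss{} map} $\mc{G}:\ell\to\mb{P}^{n-1}_{k(\ell)}$, which has degree $2n-2$. By a \emph{secant} we mean an $(n-3)$-plane $S$ for which $\mc{G}^{-1}(S)$ is a divisor of degree $2n-4$. The extension $k(\ell)/k$ is separable, and there are $\binom{n}{2}$ geometric secants; we prove both facts in Proposition~\ref{prop:castelnuovo}.

Each hyperplane through a secant $S$ cuts out two more points of $\ell$, and the \emph{Segre involution} $i_S$ exchanges them. Write $k(S)$ for the field of definition of $S$, and $k(S)(\sqrt{\alpha_S})$ for that of the fixed points of $i_S$. The \emph{Segre index} is the class
\[\seg(X,\ell):=\Tr_{k(\ell)/k}\Big\langle\prod_S\N_{k(S)/k(\ell)}(\alpha_S)\Big\rangle\]
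in the Grothendieck--Witt ring $\GW(k)$. Here $\langle a\rangle$ is the rank one form with Gram matrix $(a)$, and the product has one factor for each Galois orbit of secants.
\end{setup}

\begin{thm}[Main Theorem]\label{thm:main}
Let $k$ be a field of characteristic not 2, and let $X=\mb{V}(F)\subset\mb{P}^{n+1}_k$ be a general hypersurface of degree $2n-1$. Write $\mc{S}$ for the tautological bundle on the Grassmannian of lines $\mb{G}(1,n+1)$, and $\sigma_F$ for the section of $\Sym^{2n-1}(\mc{S}^\vee)$ obtained by restricting $F$. Then the local index of $\sigma_F$ at each line $\ell\subset X$ is
\[\ind_\ell\sigma_F=\seg(X,\ell).\]
\end{thm}

For perfect $k$, this is \cite[Theorem~1.2]{EMP25}. Summing over $\ell$ and inserting the known Euler number \cite{Lev19,BW23} gives the following count, which is \cite[Theorem~1.3]{EMP25} in characteristic 0.

\begin{thm}\label{thm:count}
Let $k$ and $X$ be as in Theorem~\ref{thm:main}, let $c(n)$ be the degree of the top Chern class of $\Sym^{2n-1}(\mc{S}^\vee)$, and let $\mb{H}=\langle1\rangle+\langle-1\rangle$. Then
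\[\sum_{\ell\subset X}\seg(X,\ell)=(2n-1)!!\langle 1\rangle+\frac{c(n)-(2n-1)!!}{2}\mb{H}.\]
\end{thm}

\subsection{Motivation}\label{sec:motivation}
The local index of a line is given by a Jacobian determinant of size $2n$. The Segre index is assembled from $\binom{n}{2}$ involutions, none of which is visible in the Jacobian matrix. One would like a direct passage from the first to the second.

\subsubsection{The real story}
Segre \cite{Seg42} sorted the real lines on a cubic surface into hyperbolic and elliptic lines, according to whether their involutions have real fixed points. Finashin--Kharlamov \cite{FK13} and Okonek--Teleman \cite{OT14} recognized these two types as the signs in an Euler number, and found the signed count $(2n-1)!!$ for every $n$. Finashin and Kharlamov \cite{FK21} then introduced the involutions $i_S$ and proved the real case of Theorem~\ref{thm:main}, by showing that both signs obey the same wall-crossing rule and agree in an example. They also described the Gau\ss{} curve as the image of a plane conic under the curves of degree $n-1$ through a set $B$ of $\binom{n}{2}$ points \cite[Section~6.3]{FK21}. Following \cite{EMP25}, we call this a \emph{conic model}.

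\subsubsection{The arithmetic story}
Over more general fields, the case $n=2$ is due to Kass and Wickelgren \cite{KW21}, and the case $n=3$ to Pauli \cite{Pau22}. The only earlier proof for all $n$ that we know of is the one in \cite{EMP25}. There, conic models are shown to exist by a dimension count, and are then descended to $k(\ell)$. The two indices become polynomials on the space of conic models. To compare these polynomials, the authors match their zero loci, prove that certain resultants and an interpolation determinant are irreducible, compare degrees, and evaluate both sides on a special family.

\subsection{Ideas behind the proof}\label{sec:ideas}
We also use a conic model, but we compare the two indices by a computation on the given line alone. There are two steps.

First, the conic model can be written down. The components of the Gau\ss{} map have $n-1$ independent syzygies with quadratic coefficients. A binary quadratic form is a linear form in $(z,x,y)=(u^2,uv,v^2)$, so these syzygies form an $n\times(n-1)$ matrix of linear forms on $\mb{P}^2$. Its maximal minors define $B$ over $k(\ell)$, and the product in the Segre index is the norm of $x^2-yz$ on $B$.

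Second, this norm equals the Jacobian. We form a square matrix from multiples of the equation of the conic and multiples of the equations of $B$. Computed modulo the equations of $B$, its determinant is the norm. Computed modulo the conic, its determinant is the Jacobian. This replaces the entire comparison of polynomials described above.

Both steps have antecedents. For plane curves, and so for $n=3$, reading double points off the syzygy matrix is a known technique; see Cox--Kustin--Polini--Ulrich \cite{CKPU13} and the references there. Lemma~\ref{lem:kernel} is the quadratic analog of the link between linear syzygies and $(2n-3)$-secants in \cite[Section~4.1]{FK21}. Lemma~\ref{lem:normal form} is a standard consequence of the Hilbert--Burch theorem, although we prove it directly. For reduced $B$, the identity in Proposition~\ref{prop:norm} is a form of the one reached at the end of \cite[Section~4]{EMP25}. Our proof of it is modeled on the classical proof that Sylvester's determinant satisfies Poisson's product formula. What we add is the construction of the conic model from syzygies and this direct proof of the identity.

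\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:local index} writes the local index as a determinant.
\item Section~\ref{sec:conic} constructs the conic model and writes the Segre index as a norm.
\item Section~\ref{sec:equal} shows that the determinant is the norm. It ends with the count of secants asserted in Setup~\ref{setup}.
\end{itemize}

\subsection{Conventions}
All fields have characteristic not 2, and they need not be perfect. \emph{General} means belonging to a suitable dense Zariski open subset. Lines and secants are closed points of their Grassmannians, unless we call them \emph{geometric}. When $n=2$, the only secant is the empty subspace of $\mb{P}^1$. No result of \cite{EMP25} or \cite{FK21} is used in the proofs.

\section{The local index}\label{sec:local index}
This section is standard and serves to fix notation. Let $\ell$ be a line on any hypersurface $X=\mb{V}(F)$ of degree $2n-1$. Put $K=k(\ell)$, and take coordinates $[u:v:x_1:\ldots:x_n]$ over $K$ in which $\ell=\mb{V}(x_1,\ldots,x_n)$. Let $V_d$ be the space of forms of degree $d$ in $K[u,v]$. Then
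\[F\equiv x_1P_1+\cdots+x_nP_n\mod(x_1,\ldots,x_n)^2\]
for a unique row $P=(P_1,\ldots,P_n)\in V_{2n-2}^n$, and the Gau\ss{} map is $[P_1:\ldots:P_n]$.

The lines near $\ell$ have equations $x_i=a_iu+b_iv$, and on such a line $F$ restricts to $\sum_i(a_iu+b_iv)P_i$ plus terms of higher order in the $a_i$ and $b_i$. Hence the Jacobian matrix of $\sigma_F$ at $\ell$ is
\[A_P:=(uP_1\mid vP_1\mid\cdots\mid uP_n\mid vP_n),\]
with columns written in the basis $u^{2n-1},u^{2n-2}v,\ldots,v^{2n-1}$. We call $\ell$ \emph{simple} if $\det A_P\neq0$. In that case the zero scheme of $\sigma_F$ is \'etale at $\ell$, so $K/k$ is separable.

We use the usual relative orientation. If $\mc{Q}$ is the universal quotient bundle, then the tangent bundle of the Grassmannian is $\mc{S}^\vee\otimes\mc{Q}$, and ordering bases as above fixes isomorphisms
\[\det(\mc{S}^\vee\otimes\mc{Q})\cong(\det\mc{S}^\vee)^{n}\otimes(\det\mc{Q})^{2},\qquad\det\Sym^{2n-1}(\mc{S}^\vee)\cong(\det\mc{S}^\vee)^{n(2n-1)}.\]
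Their ratio is the square of $(\det\mc{S}^\vee)^{n(n-1)}\otimes(\det\mc{Q})^{-1}$. Our coordinates and trivialization are compatible with this orientation by construction. At a simple zero, the local index is the trace of the class of the Jacobian determinant, computed over the residue field in compatible coordinates (see \cite[Lemma~9]{KW19}, \cite[Section~4]{KW21}, and \cite{BBMMO21}). Thus
\begin{equation}\label{eq:index}
\ind_\ell\sigma_F=\Tr_{K/k}\langle\det A_P\rangle.
\end{equation}

\begin{rem}\label{rem:choices}
Replacing $P$ by $PC$ with $C\in\mathrm{GL}_n(K)$ multiplies $A_P$ by the Kronecker product $C\otimes\mathrm{I}_2$, and so multiplies $\det A_P$ by $(\det C)^2$. A substitution in $u,v$ by an element of $\SL_2(K)$ leaves $\det A_P$ unchanged, since it has determinant 1 on both $V_1$ and $V_{2n-1}$.
\end{rem}

\section{Conic models from syzygies}\label{sec:conic}
In this section $\ell$ is a simple line. Equivalently, the span $W\subset V_{2n-2}$ of the $P_i$ has dimension $n$, and multiplication $W\otimes V_1\to V_{2n-1}$ is bijective. In particular, the $P_i$ have no common zero.

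A \emph{syzygy} of degree $d$ is an element $\sum_i P_i\otimes h_i$ of the kernel of $W\otimes V_d\to V_{2n-2+d}$, which we also view as the column $(h_i)\in V_d^n$. There are no nonzero linear syzygies. The map $W\otimes V_2\to V_{2n}$ is onto, because $V_2W=V_1V_{2n-1}$, so the quadratic syzygies form a space of dimension $3n-(2n+1)=n-1$.

\subsection{Secants and pencils}
The linear equations of an $(n-3)$-plane $S\subset\mb{P}^{n-1}_K$ pull back to a two-dimensional subspace $W_S\subset W$, and every such subspace arises from a unique $S$. The divisor $\mc{G}^{-1}(S)$ is cut out by the greatest common divisor $D$ of $W_S$. We always have $\deg D\leq 2n-4$. Otherwise $W_S$ would have basis $Du,Dv$, and $Du\otimes v-Dv\otimes u$ would be a nonzero linear syzygy.

The secants defined over $K$ therefore correspond to the subspaces
\begin{equation}\label{eq:secant}
DU\subset W,\qquad 0\neq D\in V_{2n-4},\qquad U\subset V_2,\quad\dim U=2,
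\end{equation}
and in any such subspace the pencil $U$ has no base point. The secant determines $U$, and it determines $D$ up to a scalar. The Segre involution is the one that exchanges the two roots of each member of $U$. The same description holds over every extension of $K$.

\subsection{The conic model}
Identify $V_2$ with the space of linear forms on a plane $\mb{P}^2_K$ by setting
\[z=u^2,\qquad x=uv,\qquad y=v^2.\]
The map $[u:v]\mapsto[u^2:uv:v^2]$ embeds $\ell$ in this plane as the conic with equation
\[q:=x^2-yz.\]
The linear forms vanishing at a point $b$ make up a pencil $U_b\subset V_2$, and every pencil comes from exactly one point. The \emph{polar point} $b_S$ of a secant $S$ is the point belonging to the pencil $U$ in \eqref{eq:secant}.

\begin{defn}
Let $M$ be an $n\times(n-1)$ matrix whose columns are a basis of the quadratic syzygies, regarded as a matrix of linear forms in $z,x,y$. Let $f_i$ be $(-1)^i$ times the minor obtained by deleting row $i$, and let $f=(f_1,\ldots,f_n)$. Define the closed subscheme
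\[B:=\mb{V}(f_1,\ldots,f_n)\subset\mb{P}^2_K.\]
\end{defn}

The $f_i$ are forms of degree $n-1$, and $fM=0$ by Laplace expansion. A point $b$ lies on $B$ exactly when $\ker M(b)\neq0$. The scheme $B$ does not depend on the bases chosen for $W$ and for the syzygies, and its construction commutes with extension of $K$. A substitution in $\SL_2(K)$ changes $B$ by a linear change of $z,x,y$ that preserves $q$.

\begin{lemma}\label{lem:kernel}
Let $L/K$ be a field extension and let $b\in\mb{P}^2(L)$. The secants defined over $L$ with polar point $b$ are in bijection with the one-dimensional subspaces of $\ker M(b)\subset L^{n-1}$.
\end{lemma}
\begin{proof}
We may assume $L=K$. The map $c\mapsto Mc$ identifies $\ker M(b)$ with the space of quadratic syzygies whose entries lie in $U_b$. If $Q_1,Q_2$ is a basis of $U_b$, these syzygies are the tensors
\[G_1\otimes Q_2-G_2\otimes Q_1\qquad\text{with}\quad G_1,G_2\in W\quad\text{and}\quad G_1Q_2=G_2Q_1.\]
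Every $D\in V_{2n-4}$ with $DU_b\subset W$ gives such a tensor, by taking $G_i=DQ_i$. Conversely, suppose that such a tensor is nonzero. Then $Q_1$ and $Q_2$ are coprime, since cancelling a common linear factor would leave a nonzero linear syzygy. Hence $G_i=DQ_i$ for a unique $D$. We obtain a linear isomorphism
\[\ker M(b)\cong\{D\in V_{2n-4}:DU_b\subset W\},\]
and the lemma follows from \eqref{eq:secant}.
\end{proof}

Next we check that the minors of $M$ map the conic to the Gau\ss{} curve.

\begin{cor}\label{cor:model}
The scheme $B$ is disjoint from the conic $\mb{V}(q)$, and $P=\lambda f(u^2,uv,v^2)$ for some $\lambda\in K^\times$.
\end{cor}
\begin{proof}
At a geometric point $b=[u_0^2:u_0v_0:v_0^2]$ of the conic, the pencil $U_b$ has the base point $[u_0:v_0]$. So $b$ is not a polar point, and $b\notin B$ by Lemma~\ref{lem:kernel}. The forms $f_i(u^2,uv,v^2)$ thus have no common zero, and $M(u^2,uv,v^2)$ has rank $n-1$ over $K(u,v)$. Its left kernel contains both $P$ and $f(u^2,uv,v^2)$, so $P=\lambda f(u^2,uv,v^2)$ for a nonzero rational function $\lambda$, homogeneous of degree 0. The denominator of $\lambda$ divides every $f_i(u^2,uv,v^2)$, so $\lambda$ is constant.
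\end{proof}

\subsection{The Segre index as a norm}
Suppose that $B$ is finite. Then $\mc{O}_B(1)$ is trivial, and a trivialization turns $q$ into a unit of the finite $K$-algebra $\mc{O}(B)$. Let $\N_{B/K}(q)$ be the determinant of multiplication by this unit. Since $q$ has degree 2, the class of $\N_{B/K}(q)$ in $K^\times/(K^\times)^2$ does not depend on the trivialization. It is also compatible with extension of $K$.

\begin{prop}\label{prop:segre is norm}
Suppose that there are finitely many geometric secants. Then $B$ is finite, and $S\mapsto b_S$ is a bijection from the secants to the points of $B$ that preserves fields of definition. If $m_S$ is the length of the local ring of $B$ at $b_S$, then
\[\N_{B/K}(q)=\prod_S\N_{k(S)/K}(\alpha_S)^{m_S}\quad\text{in }K^\times/(K^\times)^2.\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:kernel} over $\overline{K}$, the set $B(\overline{K})$ is finite and $\ker M(b)$ has dimension 1 at each of its points. The same lemma then shows that $S\mapsto b_S$ is a Galois equivariant bijection on geometric points, and a bijection on $L$-points for every $K\subset L\subset\overline{K}$. This proves the first claim.

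A point $[u_0:v_0]$ is fixed by $i_S$ exactly when $(u_0v-v_0u)^2\in U_{b_S}$. Choosing homogeneous coordinates for $b_S$ in $k(S)$, we can write this condition as
\begin{equation}\label{eq:fixed}
y(b_S)\,u_0^2-2x(b_S)\,u_0v_0+z(b_S)\,v_0^2=0.
\end{equation}
The discriminant of this equation is $4q(b_S)$, so we may take $\alpha_S=q(b_S)$. The formula follows by computing the determinant of $q$ along a composition series of $\mc{O}(B)$, in which the residue field at $b_S$ occurs $m_S$ times.
\end{proof}

\section{The local index is the Segre index}\label{sec:equal}
It remains to compare the norm with the Jacobian. We give the argument first, and then prove the statements that it calls on.

\begin{thm}\label{thm:det is norm}
Let $\ell$ be a simple line with finitely many geometric secants. Then $B$ has degree $\binom{n}{2}$ over $K$, and
\[\det A_P=\N_{B/K}(q)\quad\text{in }K^\times/(K^\times)^2.\]
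\end{thm}
\begin{proof}
We may assume that some $K$-point of $\ell$ is fixed by no Segre involution. This is automatic if $K$ is infinite. If $K$ is finite, we pass to a large extension of odd degree, in which nonsquares of $K$ remain nonsquares. By Remark~\ref{rem:choices}, we may use $\SL_2(K)$ to move this point to $[0:1]$. Equation~\eqref{eq:fixed} then shows that $B$ misses the line $z=0$, so we can set $z=1$.

By Lemma~\ref{lem:normal form}, the scheme $B$ has degree $\binom{n}{2}$, and the span of the $f_i$ has a basis $g_0,\ldots,g_{n-1}$ to which Proposition~\ref{prop:norm} applies. That proposition gives $\N_{B/K}(q)=\det A_{P'}$, where $P'$ lists the restrictions of the $g_j$ to the conic. By Corollary~\ref{cor:model}, the row $P'$ is a basis of $W$. So $\det A_{P'}$ and $\det A_P$ differ by a square, by Remark~\ref{rem:choices}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
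As $X$ is general, $\ell$ is simple and has $\binom{n}{2}$ geometric secants (Proposition~\ref{prop:castelnuovo}). The scheme $B$ then has as many geometric points as its degree, so every $m_S$ is 1. Equation~\eqref{eq:index}, Theorem~\ref{thm:det is norm}, and Proposition~\ref{prop:segre is norm} give, in turn,
\[\ind_\ell\sigma_F=\Tr_{K/k}\langle\det A_P\rangle=\Tr_{K/k}\langle\N_{B/K}(q)\rangle=\seg(X,\ell).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By \cite[Theorem~1.1 and Corollary~6.9]{BW23}, the local indices of $\sigma_F$ sum to $\frac{c(n)+r}{2}\langle1\rangle+\frac{c(n)-r}{2}\langle-1\rangle$, where $r$ is the real Euler number of $\Sym^{2n-1}(\mc{S}^\vee)$. We have $r=(2n-1)!!$ by \cite{FK13,OT14}. Now apply Theorem~\ref{thm:main} to each line.
\end{proof}

\begin{rem}
The same three equalities compute the local index of any simple line with finitely many geometric secants, on any hypersurface of degree $2n-1$, provided that each secant $S$ enters the Segre index $m_S$ times.
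\end{rem}

\subsection{The equations of \texorpdfstring{$B$}{B}}
Let $R=K[x,y]$, and let $E\subset R$ be the space of polynomials of degree at most $n-2$. Note that $\dim E=\binom{n}{2}$.

\begin{lemma}\label{lem:normal form}
Suppose that $B$ misses the line $z=0$. Set $z=1$, and let $I=(f_1,\ldots,f_n)\subset R$. Then $R=E\oplus I$, and the span of the $f_i$ has a basis $g_0,\ldots,g_{n-1}$ with
\[g_j\in x^{n-1-j}y^j+E.\]
\end{lemma}
\begin{proof}
Let $\bar{M}$ and $\bar{f}$ be the restrictions of $M$ and $f$ to the line $z=0$. In affine terms, they are the homogeneous parts of degrees $1$ and $n-1$. The minors $\bar{f}_i$ have no common zero on this line, so the complex of vector bundles
\[0\longrightarrow\mc{O}(-1)^{n-1}\xrightarrow{\ \bar{M}\ }\mc{O}^n\xrightarrow{\ \bar{f}\ }\mc{O}(n-1)\longrightarrow0\]
is exact on every fiber, and hence exact. Twist by $\mc{O}(d)$ and take global sections. By left exactness, every column $\bar{a}$ of forms of degree $d$ in $x,y$ with $\bar{f}\bar{a}=0$ equals $\bar{M}c$ for a column $c$ of forms of degree $d-1$.

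For $d=0$, this says that the $n$ forms $\bar{f}_i$ are linearly independent. They are therefore a basis of the forms of degree $n-1$, which yields the $g_j$. Using the $g_j$ to lower degrees, we find $R=E+I$.

Now let $0\neq h\in I$. Write $h=fa$ with $a\in R^n$ of the least possible degree $d$, and let $\bar{a}$ be the part of $a$ of degree $d$. If $\bar{f}\bar{a}=0$, then $\bar{a}=\bar{M}c$, and $h=f(a-Mc)$ contradicts the choice of $d$. So $\deg h=d+n-1$, and $h\notin E$.
\end{proof}

\subsection{One determinant in two ways}
In the chart $z=1$, the conic has equation $q=x^2-y$ and parameterization $(x,y)=(t,t^2)$. We identify $V_d$ with the polynomials in $t$ of degree at most $d$ by setting $(u,v)=(1,t)$. The columns of $A_P$ are then $P_1,tP_1,\ldots,P_n,tP_n$, written in the basis $1,t,\ldots,t^{2n-1}$.

\begin{prop}\label{prop:norm}
Let $g_j\in x^{n-1-j}y^j+E$, for $0\leq j\leq n-1$, generate an ideal $I$ with $R=E\oplus I$. Let $P'=(g_0(t,t^2),\ldots,g_{n-1}(t,t^2))$. Then
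\[\N_{(R/I)/K}(q)=\det A_{P'}.\]
\end{prop}
\begin{proof}
Let $T\subset R$ be spanned by the monomials of degree at most $n$ other than $y^n$. Arrange these monomials in the rows
\[y^j,\ xy^j,\ \ldots,\ x^{n-j}y^j\qquad(j=0,\ldots,n-1),\]
and let $\omega\in\det T$ be their wedge product, taken row by row. Deleting the last two entries of each row leaves the monomial basis $e_1,\ldots,e_m$ of $E$. Deleting the first two entries instead leaves $x^2e_1,\ldots,x^2e_m$. In the exterior algebra of $T$, put
\begin{align*}
\varepsilon&=e_1\wedge\cdots\wedge e_m, & \gamma&=\textstyle\bigwedge_{j=0}^{n-1}(g_j\wedge xg_j),\\
\varepsilon_q&=qe_1\wedge\cdots\wedge qe_m, & \mu&=\textstyle\bigwedge_{j=0}^{n-1}(y^j\wedge xy^j).
\end{align*}
Adding terms of lower degree to the monomials is a unipotent change of basis of $T$, so it preserves $\omega$. One such change replaces the last two entries of row $j$ by $g_j,xg_j$, for every $j$. Another replaces every $x^2e_i$ by $qe_i$. Since a wedge of two vectors commutes with everything, we conclude that
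\begin{equation}\label{eq:two bases}
\varepsilon\wedge\gamma=\omega=\varepsilon_q\wedge\mu.
\end{equation}
We now evaluate $\varepsilon_q\wedge\gamma$ twice.

\emph{Modulo $I$.} By \eqref{eq:two bases}, the $g_j$ and $xg_j$ span a complement to $E$ in $T$. This complement lies in $I$, so the projection $T\to E$ along it is reduction modulo $I$. The projections of the $qe_i$ are thus the columns of multiplication by $q$ on $R/I\cong E$, and
\[\varepsilon_q\wedge\gamma=\N_{(R/I)/K}(q)\cdot\varepsilon\wedge\gamma.\]

\emph{Modulo $q$.} By \eqref{eq:two bases}, the $y^j$ and $xy^j$ form a basis of $T/qE$. The substitution $(x,y)=(t,t^2)$ kills $qE$ and sends this basis to $1,t,\ldots,t^{2n-1}$. It sends the $g_j$ and $xg_j$ to the columns of $A_{P'}$, so
\[\varepsilon_q\wedge\gamma=\det A_{P'}\cdot\varepsilon_q\wedge\mu.\]
By \eqref{eq:two bases}, the two scalars are equal.
\end{proof}

\begin{ex}[Quintic threefolds]
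For $n=3$, the bases of $T$ with wedge products $\varepsilon\wedge\gamma$, $\omega$, and $\varepsilon_q\wedge\mu$ are
\[
\begin{array}{llll}1&x&g_0&xg_0\\ y&g_1&xg_1\\ g_2&xg_2\end{array}
\qquad\quad
\begin{array}{llll}1&x&x^2&x^3\\ y&xy&x^2y\\ y^2&xy^2\end{array}
\qquad\quad
\begin{array}{llll}1&x&q&qx\\ y&xy&qy\\ y^2&xy^2\end{array}
\]
The determinant evaluated twice is that of the nine polynomials $q$, $qx$, $qy$, $g_0$, $xg_0$, $g_1$, $xg_1$, $g_2$, $xg_2$. In the left basis it reduces to a $3\times3$ norm, and in the right basis to the $6\times6$ Jacobian.
\end{ex}

\subsection{The Castelnuovo count}
Finally, we justify the assertions about general hypersurfaces in Setup~\ref{setup}. In characteristic 0, the number of secants is obtained by intersection theory and Kleiman transversality in \cite[Proposition~4.3.3]{FK21} and \cite[Proposition~3.3]{EMP25}. Since we already know the degree of $B$, we need only one example in which $B$ is reduced. Ours extends the parameterization $[Q_2Q_3:Q_1Q_3:Q_1Q_2]$ of a three-nodal quartic used in \cite{Pau22}.

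\begin{prop}\label{prop:castelnuovo}
On a general hypersurface of degree $2n-1$ in $\mb{P}^{n+1}_k$, every line $\ell$ is simple and has exactly $\binom{n}{2}$ geometric secants. In particular, $k(\ell)/k$ is separable.
\end{prop}
\begin{proof}
We work over $\overline{k}$. Call $P\in V_{2n-2}^n$ \emph{good} if $\det A_P\neq0$ and $B$ is finite and reduced. For good $P$, the kernel of $M(b)$ has dimension 1 at each $b\in B$, since otherwise all the $f_i$ would vanish to order at least 2 at $b$. By Lemma~\ref{lem:kernel} and Theorem~\ref{thm:det is norm}, there are then exactly $\binom{n}{2}$ secants.

\emph{Goodness is open.} Over the locus $\det A_P\neq0$, the quadratic syzygies form a vector bundle, so the schemes $B$ form a projective family. The points at which a fiber has nonzero tangent space form a closed subset of this family. Its image in the base is closed, and the good locus is the complement of that image.

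\emph{Good rows exist.} Choose distinct $\tau_1,\ldots,\tau_n\in\overline{k}$, and put
\[Q_i=(v-\tau_iu)^2=y-2\tau_ix+\tau_i^2z,\qquad P_i=\prod_{j\neq i}Q_j.\]
If $\sum_ih_iP_i=0$, then $Q_i$ divides $h_i$ for each $i$. So there is no nonzero linear syzygy, and the quadratic syzygies are the columns $(c_iQ_i)$ with $\sum_ic_i=0$. Up to nonzero scalars, $f_i$ is therefore the product of the linear forms $Q_j$ with $j\neq i$. Any three of these linear forms are independent, by Vandermonde. Hence $B$ is supported at the points $Q_i=Q_j=0$, and near such a point its ideal is $(Q_i,Q_j)$. Thus $P$ is good.

\emph{All lines on a general hypersurface are good.} The pairs $(F,\ell)$ with $F|_\ell=0$ form a vector bundle over $\mb{G}(1,n+1)$. Its total space is irreducible, and it has the same dimension as the space of forms $F$, because containing a line imposes $2n=\dim\mb{G}(1,n+1)$ conditions. Goodness does not depend on the coordinates adapted to $\ell$, and these can be chosen algebraically on each chart of the Grassmannian. So the good pairs form an open subset, which is nonempty because we can take $F=\sum_ix_iP_i$ with $P$ good. The remaining pairs form a subset of smaller dimension, whose image in the space of forms is not dense. The complement of the closure of this image is Galois invariant, and it is the required open set.
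\end{proof}

\end{document}
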